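# Exceptional Pairs on Fano Threefolds of Genus Four

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $X\subset\mathbb P^5$ be a smooth complete intersection of a singular quadric $Q$ and a cubic. We prove that an exceptional object $E$ on $X$ is a shifted line bundle if it is a vector bundle which extends to $Q$, or if $\mathrm{Ext}^1(E,E(2))=0$. This partially answers the question of whether an exceptional pair on a Fano threefold of genus four forces its quadric to be smooth. The question is not settled for arbitrary pairs.

## 1. Introduction

A *Fano threefold of genus four* is, in this paper, a smooth complex complete intersection $X\subset\mathbb P^5$ of a quadric $Q$ and a cubic. The quadric is determined by $X$. It is either smooth or a cone whose vertex is a point outside $X$. Since $\omega_X\cong\mathcal O_X(-1)$, every line bundle on $X$ is exceptional, but no two line bundles form an exceptional pair.

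If $Q$ is smooth, the restriction of a spinor bundle forms an exceptional pair with $\mathcal O_X$. The orthogonal to this pair was studied by Kuznetsov and Perry [KP]. Problem 23 of [JS] asks for the converse: does the existence of an exceptional pair in $\mathrm D^b(X)$ imply that $Q$ is smooth?

We do not solve this problem in full. We solve it for two classes of objects, each of which contains the line bundles and the spinor bundles. The first class consists of bundles coming from the quadric. A vector bundle on $X$ *extends to $Q$* if it is the restriction of a coherent sheaf on $Q$ which is locally free along $X$. This sheaf need not be exceptional, or locally free at the vertex.

**Theorem A.** *If $Q$ is singular, every exceptional vector bundle on $X$ which extends to $Q$ is a line bundle.*

The second class allows arbitrary complexes and is defined by the vanishing
$$\mathrm{Ext}^1(E,E(2))=0.\tag{$\star$}$$

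**Theorem B.** *If $Q$ is singular, every exceptional object $E\in\mathrm D^b(X)$ satisfying $(\star)$ is a shift of a line bundle.*

Neither statement assumes anything about the rank or the Chern classes. Together they give the following criterion.

**Corollary C.** *The quadric $Q$ is smooth if and only if $\mathrm D^b(X)$ has an exceptional pair in which each member either satisfies $(\star)$ or is a vector bundle extending to $Q$.*

Both proofs use translation towards the vertex, which preserves the equation of a singular quadric. For Theorem A, it shows that the bundle is pulled back from a three-dimensional quadric. The lifting argument is the classical one from Lefschetz theory for vector bundles [SGA2]. For Theorem B, we translate to first order and differentiate the class attached to the quadratic equation. This is the linkage class of [KM], a geometric form of Eisenbud's operator [E]. In both cases the outcome is a scalar Atiyah class.

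Section 2 collects what we need about Atiyah classes, and Section 3 describes the geometry. The main results are proved in Section 4.

## 2. Atiyah classes and a criterion for line bundles

All schemes are over $\mathbb C$, and functors between derived categories are derived.

### 2.1. Generalities

An object $E$ is *exceptional* if $\mathrm{RHom}(E,E)\cong\mathbb C$. Two exceptional objects form an *exceptional pair* $(E_1,E_2)$ if $\mathrm{RHom}(E_2,E_1)=0$.

Let $Z$ be a smooth projective variety. The *Atiyah class* $\mathrm{At}(E)\in\mathrm{Ext}^1(E,E\otimes\Omega_Z)$ is the connecting morphism of the triangle of first jets
$$E\otimes\Omega_Z\to J^1(E)\to E .$$
With the usual normalization, the Chern character of $E$ in Hodge cohomology is $\operatorname{tr}\exp\mathrm{At}(E)$.

If $i\colon D\hookrightarrow W$ is an effective Cartier divisor and $E$ is a perfect complex on $D$, the counit of adjunction fits into a triangle
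$$i^*i_*E\to E\xrightarrow{\ \lambda(E)\ }E\otimes\mathcal O_D(-D)[2].\tag{2.1}$$
The morphism $\lambda(E)$ is the *linkage class*. We use the following three results.

**(a)** [KM, Theorem 3.2] If $D$ and $W$ are smooth, then $\lambda(E)$ is, up to sign, the image of $\mathrm{At}(E)$ under the connecting map of
$$0\to\mathcal O_D(-D)\to\Omega_W|_D\to\Omega_D\to0.$$

**(b)** [HT] Let $Z\subset Z'$ be a closed embedding of projective schemes with square-zero ideal $I$. A perfect complex $E$ on $Z$ is the restriction of a perfect complex on $Z'$ if and only if an obstruction class in $\mathrm{Ext}^2(E,E\otimes I)$ vanishes.

**(c)** [BdS] A vector bundle on a smooth projective rationally connected variety is trivial if its pull-back under every morphism from $\mathbb P^1$ is trivial.

### 2.2. Scalar Atiyah classes

**Lemma 2.1.** *Let $Z\subset\mathbb P^n$ be a smooth Fano variety and let $E\in\mathrm D^b(Z)$ be exceptional. Suppose that $\mathrm{Ext}^1(E,E(-1))=0$ and that $\mathrm{At}(E)$ lifts to $\mathrm{Ext}^1(E,E\otimes\Omega_{\mathbb P^n}|_Z)$. Then $E$ is a shift of a line bundle.*

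*Proof.* The Euler sequence gives an exact sequence
$$\mathrm{Hom}(E,E)\to\mathrm{Ext}^1(E,E\otimes\Omega_{\mathbb P^n}|_Z)\to\mathrm{Ext}^1(E,E(-1))^{\oplus(n+1)}=0.$$
Hence $\mathrm{At}(E)=\mathrm{id}_E\otimes\gamma$, where $\gamma\in H^1(Z,\Omega_Z)$ is a multiple of the hyperplane class. If $r$ is the rank of $E$, then $\mathrm{ch}(E)=re^{\gamma}$. Riemann–Roch gives
$$1=\chi(E,E)=r^2\chi(\mathcal O_Z)=r^2.$$
Thus the line bundle $(\det E)^{\otimes r}$ has class $\gamma$. After twisting by its inverse, we may assume that $\mathrm{At}(E)=0$.

The jet triangle of $E$ now splits. Since $J^1$ is an exact functor, the jet sequence of every cohomology sheaf $\mathcal H^i(E)$ splits as well. Each $\mathcal H^i(E)$ therefore has a connection, and so is locally free. A bundle with a connection on $\mathbb P^1$ is trivial. Fano varieties are rationally connected, so (c) shows that each $\mathcal H^i(E)$ is trivial.

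It follows that $E$ belongs to the subcategory generated by the exceptional object $\mathcal O_Z$. It is then a direct sum of shifts of $\mathcal O_Z$. There is only one summand, because $\mathrm{Hom}(E,E)=\mathbb C$. ∎

## 3. The geometric setting

### 3.1. Exceptional objects on $X$

Write $X=\{q=f=0\}$, where $q$ is the equation of $Q$ and $f$ is a cubic. Let $E\in\mathrm D^b(X)$ be exceptional. Serre duality gives
$$\mathrm{RHom}(E,E(-1))\cong\mathbb C[-3],\qquad \mathrm{Ext}^2(E,E(-3))\cong\mathrm{Ext}^1(E,E(2))^\vee.\tag{3.1}$$

**Lemma 3.1.** *If $E$ is an exceptional vector bundle on $X$, then $\mathrm{Ext}^1(E,E(-k))=0$ for all $k\ge1$.*

*Proof.* The case $k=1$ follows from (3.1). Let $S$ be a smooth hyperplane section and put $V=E|_S$. By the case $k=1$, every endomorphism of $V$ lifts to $E$, so $\mathrm{Hom}(V,V)=\mathbb C$.

This implies $\mathrm{Hom}(V,V(-k))=0$ for $k\ge1$. Indeed, a non-zero morphism, multiplied by a non-zero section of $\mathcal O_S(k)$, would be a non-zero endomorphism vanishing along a curve. We conclude by induction, using the exact sequence
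$$\mathrm{Hom}(V,V(-k))\to\mathrm{Ext}^1(E,E(-k-1))\to\mathrm{Ext}^1(E,E(-k)).\qquad∎$$

**Lemma 3.2.** *No two shifted line bundles on $X$ form an exceptional pair.*

*Proof.* By the Lefschetz theorem, $\mathcal O_X(1)$ generates $\mathrm{Pic}(X)$. We have $H^0(\mathcal O_X(k))\ne0$ for $k\ge0$ and $H^3(\mathcal O_X(k))\neq0$ for $k<0$. So no line bundle is acyclic. ∎

### 3.2. The case of a smooth quadric

The following is standard. We check it in order to record $(\star)$.

**Proposition 3.3.** *Suppose that $Q\cong\mathrm{Gr}(2,4)$ is smooth, and let $\mathcal U$ be its tautological subbundle. Then $(\mathcal U|_X,\mathcal O_X)$ is an exceptional pair, and both members satisfy $(\star)$.*

*Proof.* Write $\mathcal End(\mathcal U)=\mathcal O_Q\oplus\mathcal G$. By the Borel–Weil–Bott theorem, the bundles
$$\mathcal U,\quad \mathcal U(-3),\quad \mathcal G,\quad\mathcal G(-1),\quad\mathcal G(-3),\quad\mathcal O_Q(-1),\quad\mathcal O_Q(-3)$$
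are acyclic, while $\mathcal G(2)$ and $\mathcal O_Q(2)$ have no higher cohomology. All the assertions follow from the sequence $0\to\mathcal O_Q(-3)\to\mathcal O_Q\to\mathcal O_X\to0$. ∎

### 3.3. The case of a singular quadric

Suppose that $Q$ is singular. Its singular locus is a linear space which misses the cubic, because $X$ is smooth. It is therefore a point $v\notin X$. Choose coordinates with $v=[1:0:\dots:0]$. Then $q$ does not involve $x_0$, and we may assume that $f$ is monic of degree $3$ in $x_0$.

Let $Y=Q\cap\{x_0=0\}$, a smooth quadric in $\mathbb P^4$. Projection from $v$ is a finite flat morphism $\pi\colon X\to Y$ with
$$\pi_*\mathcal O_X\cong\mathcal O_Y\oplus\mathcal O_Y(-1)\oplus\mathcal O_Y(-2).\tag{3.2}$$
We may add to $x_0$ any linear form in the other coordinates. In this way $Y$ can be made to avoid any given finite subset of $Q$.

## 4. Proof of the main results

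In Sections 4.1 and 4.2 the quadric is singular, and the notation is that of Section 3.3.

### 4.1. A descent result

**Proposition 4.1.** *If an exceptional vector bundle $E$ on $X$ extends to $Q$, then $E\cong\pi^*G$ for a vector bundle $G$ on $Y$.*

*Proof.* Let $\mathcal E$ be an extension of $E$. The locus where $\mathcal E$ is not locally free misses the ample divisor $X$, so it is finite. Let $\Sigma$ be its union with $\{v\}$. Choose $x_0$ so that $Y\cap\Sigma=\emptyset$.

Let $C=\{q=f=0\}\subset\mathbb P^6$ be the projective cone over $X$, with additional coordinate $t$ and vertex $w$. It is a complete intersection which is singular only at $w$, hence it is normal. We identify $X$ with the section $t=0$, and write $\rho\colon C\setminus\{w\}\to X$ for the projection. Since $q$ does not involve $x_0$, we can define
$$a\colon C\to Q,\qquad [x_0:\dots:x_5:t]\longmapsto[x_0+t:x_1:\dots:x_5].$$
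On $C$, the equations $x_1=\dots=x_5=0$ force $x_0=0$. Thus $a$ is a morphism and $a^{-1}(v)=\{w\}$. It is finite because $a^*\mathcal O_Q(1)$ is ample, and it restricts to the inclusion on $X$.

Put $U=C\setminus a^{-1}(\Sigma)$. This open subset is smooth, contains $X$, and has finite complement. Let $\mathcal H$ be the reflexive extension to $C$ of the vector bundle $\mathcal Hom(\rho^*E,a^*\mathcal E)$ on $U$. Multiplication by $t$ gives exact sequences
$$0\to\mathcal H(-k-1)\to\mathcal H(-k)\to\mathcal End(E)(-k)\to0.$$
By Lemma 3.1, the map $H^1(\mathcal H(-k-1))\to H^1(\mathcal H(-k))$ is surjective for all $k\ge1$. The sheaf $\mathcal H$ has depth at least $2$ at every closed point. By the Enriques–Severi–Zariski lemma, $H^1(\mathcal H(-k))=0$ for $k\gg0$. Hence $H^1(\mathcal H(-1))=0$, and $\mathrm{id}_E$ lifts to a morphism
$$\varphi\colon\rho^*E|_U\to a^*\mathcal E|_U .$$

The determinant of $\varphi$ has no zeros on $X$. If it had zeros on $U$, their closure would be a divisor in $C$ disjoint from the ample divisor $X$. This is impossible, so $\varphi$ is an isomorphism.

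Finally, let $X_1\subset C$ be the section $x_0+t=0$. It lies in $U$, since $a(X_1)\subset Y$. The map $\rho$ identifies $X_1$ with $X$, and $a|_{X_1}$ then becomes $\pi$. Restricting $\varphi$ to $X_1$ gives $E\cong\pi^*(\mathcal E|_Y)$. ∎

*Proof of Theorem A.* Write $E\cong\pi^*G$ as in Proposition 4.1. By (3.2),
$$\mathbb C\cong\mathrm{RHom}(E,E)\cong\bigoplus_{k=0}^2\mathrm{RHom}(G,G(-k)).$$
Thus $G$ is exceptional and $\mathrm{RHom}(G,G(-k))=0$ for $k=1,2$. The conormal bundle of $Y\subset\mathbb P^4$ is $\mathcal O_Y(-2)$. The obstruction to lifting $\mathrm{At}(G)$ to $\mathrm{Ext}^1(G,G\otimes\Omega_{\mathbb P^4}|_Y)$ therefore lies in $\mathrm{Ext}^2(G,G(-2))=0$. By Lemma 2.1, $G$ is a line bundle, and so is $E$. ∎

### 4.2. Differentiating the linkage class

After replacing $f$ by $f+\ell q$ for a general linear form $\ell$, the cubic fourfold $W=\{f=0\}$ is smooth. This follows from Bertini's theorem away from $X$, and from the smoothness of $X$ along $X$. For $E\in\mathrm D^b(X)$, let
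$$\lambda\in\mathrm{Ext}^2(E,E(-2))$$
be the linkage class with respect to the divisor $X\subset W$.

**Proposition 4.2.** *If $E$ is exceptional and satisfies $(\star)$, then $\lambda=0$.*

*Proof.* Put $R_j=\mathrm{Ext}^2(E,E(j))$. The sum of the $R_j$ is a graded module over $A=\mathbb C[x_0,\dots,x_5]/(q,f)$. By (3.1) and $(\star)$,
$$R_{-1}=R_{-3}=0.\tag{4.1}$$

*Step 1: extending $E$ and $\lambda$.* Let $W'=\{f^2=0\}$ and $X'=\{q=f^2=0\}$. The ideal $I$ of $X$ in $X'$ has square zero, and $f$ identifies it with $\mathcal O_X(-3)$. Since $R_{-3}=0$, result (b) provides a perfect complex $E'$ on $X'$ with $E'|_X\cong E$. Let
$$\lambda'\in\mathrm{Ext}^2(E',E'(-2))$$
be its linkage class for the Cartier divisor $X'\subset W'$.

The equation $q$ is a non-zero-divisor on both $W$ and $W'$. So the cartesian square formed by $X,X',W,W'$ is Tor-independent. By base change, the counit in (2.1) for $E'$ restricts to the counit for $E$. As $\mathrm{Aut}(E)=\mathbb C^*$, the restriction $\lambda'|_X$ equals $c\lambda$ for some $c\in\mathbb C^*$. We rescale $\lambda'$ so that $\lambda'|_X=\lambda$.

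*Step 2: translation to first order.* Give $\varepsilon$ degree $1$ and let $X_\varepsilon=\mathrm{Proj}\,A[\varepsilon]/(\varepsilon^2)$. Its structure sheaf is $\mathcal O_X\oplus\varepsilon\mathcal O_X(-1)$, and there is a retraction $\rho\colon X_\varepsilon\to X$. The substitution $x_0\mapsto x_0+\varepsilon$ sends
$$q\mapsto0,\qquad f\mapsto\varepsilon\,\partial_0f,\qquad f^2\mapsto0$$
in $A[\varepsilon]/(\varepsilon^2)$. It therefore defines a morphism $a\colon X_\varepsilon\to X'$ extending the inclusion of $X$.

Both $\rho^*E$ and $a^*E'$ restrict to $E$ on $X$. The obstruction to lifting $\mathrm{id}_E$ to a morphism between them lies in $\mathrm{Ext}^1(E,E(-1))$, which is zero by (3.1). Any lift is an isomorphism by Nakayama's lemma. Fixing one, we obtain identifications
$$\mathrm{Ext}^2(a^*E',a^*E'(j))\cong R_j\oplus\varepsilon R_{j-1}$$
which are compatible with multiplication by elements of $A[\varepsilon]/(\varepsilon^2)$.

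*Step 3: two computations of $a^*(x_0\lambda')$.* The first component of $a^*\lambda'$ is $\lambda$, and the second lies in $R_{-3}=0$. Since $x_0\lambda\in R_{-1}=0$, we get
$$a^*(x_0\lambda')=(x_0+\varepsilon)\lambda=\varepsilon\lambda.\tag{4.2}$$

On the other hand, $x_0\lambda'\colon E'\to E'(-1)[2]$ restricts to zero on $X$. It therefore factors through a morphism
$$\nu\in\mathrm{Hom}(E',E'\otimes I(-1)[2])\cong R_{-4}.$$
By adjunction, $a^*(x_0\lambda')$ is obtained by composing $x_0\lambda'$ with the map induced by $\mathcal O_{X'}\to a_*\mathcal O_{X_\varepsilon}$. On $I\cong\mathcal O_X(-3)$, this last map is multiplication by $\varepsilon\,\partial_0f$. Hence
$$a^*(x_0\lambda')=\varepsilon\,(\partial_0f)\,\nu.\tag{4.3}$$

Every linear form sends $\nu$ into $R_{-3}=0$, so the quadratic form $\partial_0f$ kills $\nu$. Comparing (4.2) and (4.3) gives $\lambda=0$. ∎

*Proof of Theorem B.* Consider the conormal sequence
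$$0\to\mathcal O_X(-2)\oplus\mathcal O_X(-3)\xrightarrow{(dq,\,df)}\Omega_{\mathbb P^5}|_X\to\Omega_X\to0 .$$
The obstruction to lifting $\mathrm{At}(E)$ to $\mathrm{Ext}^1(E,E\otimes\Omega_{\mathbb P^5}|_X)$ lies in $R_{-2}\oplus R_{-3}$. Its second component vanishes by (4.1).

Dividing the sequence by $\mathcal O_X(-3)$ gives the conormal sequence of $X\subset W$. By (a), the first component of the obstruction is therefore $\pm\lambda$, which vanishes by Proposition 4.2. We also have $\mathrm{Ext}^1(E,E(-1))=0$ by (3.1), so Lemma 2.1 applies. ∎

### 4.3. Proof of Corollary C

If $Q$ is smooth, Proposition 3.3 provides the pair. If $Q$ is singular, both members of such a pair would be shifted line bundles, by Theorems A and B. This contradicts Lemma 3.2. ∎

**Remark 4.3.** Suppose that an exceptional pair exists on a threefold with singular quadric. By Lemma 3.2, one of its members $E$ is not a shifted line bundle. Our results show that $\mathrm{Ext}^1(E,E(2))\neq0$, and that no shift of $E$ is a vector bundle extending to $Q$. We have not excluded such objects, and this is what remains of [JS, Problem 23].

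## References

[BdS] I. Biswas, J. P. dos Santos, *On the vector bundles over rationally connected varieties*, C. R. Math. Acad. Sci. Paris 347 (2009).

[E] D. Eisenbud, *Homological algebra on a complete intersection, with an application to group representations*, Trans. Amer. Math. Soc. 260 (1980).

[HT] D. Huybrechts, R. Thomas, *Deformation-obstruction theory for complexes via Atiyah and Kodaira–Spencer classes*, Math. Ann. 346 (2010); erratum, Math. Ann. 358 (2014).

[JS] *Report on the first Jane Street Math+AI Workshop*, arXiv:2612.50916.

[KM] A. Kuznetsov, D. Markushevich, *Symplectic structures on moduli spaces of sheaves via the Atiyah class*, J. Geom. Phys. 59 (2009).

[KP] A. Kuznetsov, A. Perry, *Serre functors and dimensions of residual categories*, arXiv:2109.02026.

[SGA2] A. Grothendieck, *Cohomologie locale des faisceaux cohérents et théorèmes de Lefschetz locaux et globaux*, North-Holland, 1968.
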